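\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{problem}{Problem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\CD}{{}^{C\!}D_{0+}^{\alpha}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{\vspace*{-10mm}A Hartman--Grobman theorem for nonlinear\\ fractional differential systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
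We prove a Hartman--Grobman theorem for Caputo fractional differential systems of order $\alpha\in(0,1)$. Near a hyperbolic equilibrium, a time-dependent homeomorphism of $\R^d$ carries the solutions of the nonlinear system to those of its linearization, at all times outside an arbitrarily small neighborhood of a finite set. The homeomorphism and its inverse are H\"older continuous uniformly in time. Such an equivalence holds at all times for every nonlinearity if and only if the equilibrium is hyperbolic and no eigenvalue lies on a ray through a zero of the Mittag-Leffler function $E_\alpha$. The dependence on time is unavoidable: a time-independent conjugacy exists only if the system is already linear near the equilibrium. At sinks, the equivalence can always be chosen uniformly of class $C^m$, for systems of that class, exactly when $m\le 1+1/\alpha$.
\end{abstract}

\section{Introduction}

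Fractional differential equations are a standard model for processes with memory, see e.g., \cite{Diethelm,Podlubny}. They can rarely be solved, and so their behavior near an equilibrium is usually inferred from the linearization. A basic task of the qualitative theory is to determine how far this inference is valid.

We consider the Caputo system of order $\alpha\in(0,1)$
\begin{equation}\label{mainEq}
\CD x(t)=Ax(t)+f(x(t)),\qquad t\ge0,
\end{equation}
with $A\in\R^{d\times d}$. Throughout the paper, $f:\R^d\to\R^d$ is Lipschitz continuous near the origin and satisfies
\begin{equation}\label{Fcond}
f(0)=0,\qquad \lim_{r\to0}\ell_f(r)=0,
\end{equation}
where $\ell_f(r)$ is the Lipschitz constant of $f$ on the closed ball $B_r$ of radius $r$ about $0$. The linearization
\begin{equation}\label{linEq}
\CD y(t)=Ay(t)
\end{equation}
is governed by the position of the spectrum $\sigma(A)$ relative to the sectors
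\[
\Lambda_\alpha^u:=\Big\{z\ne0:|\arg z|<\frac{\alpha\pi}{2}\Big\},\qquad
\Lambda_\alpha^s:=\Big\{z\ne0:|\arg z|>\frac{\alpha\pi}{2}\Big\},
\]
see \cite{Matignon}. The matrix $A$ is called \emph{hyperbolic} if $\sigma(A)\subset\Lambda_\alpha^u\cup\Lambda_\alpha^s$.

Cong, Doan, Siegmund and Tuan showed that several properties pass from \eqref{linEq} to \eqref{mainEq}. The origin is asymptotically stable if $\sigma(A)\subset\Lambda_\alpha^s$ \cite{CDSTstab}, it is unstable if $\sigma(A)$ meets $\Lambda_\alpha^u$ \cite{CDSTinstab}, and it has a stable manifold if $A$ is hyperbolic \cite{CDSTmanifold}. The decay rate $t^{-\alpha}$ in the stable case was obtained in \cite{CTT}. These results describe the solutions that remain near the origin forever. For ordinary differential equations, the theorem of Grobman and Hartman \cite{Grobman,Hartman} describes all solutions near a hyperbolic equilibrium: they become linear after a continuous change of coordinates.

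\begin{problem}
Is \eqref{mainEq} topologically equivalent to \eqref{linEq} near a hyperbolic equilibrium?
\end{problem}

Li and Ma \cite{LiMa} announced a positive answer, and it has been quoted in applications as the fractional form of Hartman's theorem, see e.g., \cite{KaslikNeamtu}. Their argument rests on a flow property which was disproved in \cite{CDSTinstab}, and to our knowledge the problem has remained open. We return to this in Remark~\ref{discussion}. The classical proofs, and their nonautonomous versions beginning with Palmer \cite{Palmer}, do not apply. A Caputo system has no flow in $\R^d$, its solutions decay only algebraically, and two different solutions can even meet, as Cong and Tuan \cite{CongTuan} showed by means of the zeros of the Mittag-Leffler function $E_\alpha$.

In this paper, we solve the problem. We use an equivalence of the type introduced by Palmer: a homeomorphism $H_t$ of $\R^d$ which may depend on $t$, but which is continuous uniformly in $t$, as is its inverse. Our results are as follows.
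\begin{itemize}
\item[(i)] If $A$ is hyperbolic, then \eqref{mainEq} and \eqref{linEq} are equivalent on every closed set of times which avoids the finitely many zeros of $\det E_\alpha(t^\alpha A)$, with uniform H\"older estimates (Theorem~\ref{thmHG}). For almost every $A$, there are no such zeros.
\item[(ii)] The hypotheses are necessary. The equivalence holds on the whole half-line for every $f$ if and only if $A$ is hyperbolic and has no eigenvalue on a ray from $0$ through a zero of $E_\alpha$ (Theorem~\ref{thmNec}).
\item[(iii)] If $A$ is invertible and the homeomorphism does not depend on $t$, then $f$ vanishes near the origin (Theorem~\ref{thmRigid}). Thus the literal analogue of the Hartman--Grobman theorem fails for \emph{every} system that is not locally linear.
\item[(iv)] At sinks of class $C^m$, a uniformly $C^m$ equivalence always exists exactly when $m\le1+1/\alpha$. At a planar saddle, even a uniformly Lipschitz equivalence may fail to exist (Theorem~\ref{thmSmooth}).
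\end{itemize}
The main step for (i) is to show that near the equilibrium the value of a solution at one time $t$ determines its whole past and future, with estimates that do not deteriorate as $t\to\infty$. Once this is known, nonlinear and linear solutions can be paired as in Palmer's proof, with the Lyapunov--Perron operator of \cite{CDSTmanifold,CDSTinstab} in place of the Green operator. For (iii), we show that a time-independent conjugacy satisfies an overdetermined system of linear partial differential equations, which we analyze through the zeros of $E_\alpha$.

Section 2 contains the definitions and the facts on Mittag-Leffler functions that we need. The linearization theorem is proved in Section 3, and its regularity is studied in Section 4. Section 5 establishes (ii) and (iii).

We end the introduction with some notation. We write $\R_{\ge0}=[0,\infty)$, and $\|\cdot\|$ denotes the Euclidean norm and the associated operator norm. Arguments lie in $(-\pi,\pi]$, and complex powers are principal values. We set $(g*h)(t):=\int_0^tg(t-\tau)h(\tau)\,d\tau$. For a continuous function $\rho>0$ on $\R_{\ge0}$, we denote by $C_\rho$ the Banach space of continuous $g:\R_{\ge0}\to\R^d$ with
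\[
\|g\|_\rho:=\sup_{s\ge0}\frac{\|g(s)\|}{\rho(s)}<\infty .
\]
The letter $C$ stands for positive constants which may change from line to line and never depend on the time variables.

\section{Preliminaries}

\subsection{Fractional differential equations}

Let $(I^\alpha g)(t):=\frac1{\Gamma(\alpha)}\int_0^t(t-\tau)^{\alpha-1}g(\tau)\,d\tau$. As usual, for continuous $x$ and $g$ the equation $\CD x=g$ means $x=x(0)+I^\alpha g$. We denote by $\phi(\cdot,x_0)$ the solution of \eqref{mainEq} with initial value $x_0$. If $f$ is globally Lipschitz continuous, this solution is unique and exists on $\R_{\ge0}$, and on each bounded time interval it is Lipschitz continuous in $x_0$, see \cite[Chapter 6]{Diethelm}. By truncation, the same holds for general $f$ as long as the solution stays in a ball on which $f$ is Lipschitz continuous.

The Mittag-Leffler functions are $E_{\alpha,\beta}(z):=\sum_{n\ge0}z^n/\Gamma(\alpha n+\beta)$ and $E_\alpha:=E_{\alpha,1}$. Put
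\[
E(t):=E_\alpha(t^\alpha A),\qquad K(t):=t^{\alpha-1}E_{\alpha,\alpha}(t^\alpha A).
\]
For continuous $g$, the solutions of $\CD x=Ax+g$ are given by the variation of constants formula \cite[Chapter 7]{Diethelm}
\begin{equation}\label{voc}
x(t)=E(t)x(0)+(K*g)(t).
\end{equation}
The set of \emph{singular times} of $A$ is
\[
Z(A):=\{t\ge0:\det E(t)=0\}=\{t\ge0:E_\alpha(\lambda t^\alpha)=0\hbox{ for some }\lambda\in\sigma(A)\}.
\]
It is closed and does not contain $0$. It is empty exactly when no nonzero eigenvalue of $A$ lies on a ray from $0$ through a zero of $E_\alpha$.

\begin{definition}\label{defLin}
Let $0\in J\subset\R_{\ge0}$. A \emph{linearizing family} for \eqref{mainEq} on $J$ is a family $(H_t)_{t\in J}$ of homeomorphisms of $\R^d$ with the following properties.
\begin{itemize}
\item[(a)] $H_t(0)=0$, and the families $(H_t)_{t\in J}$ and $(H_t^{-1})_{t\in J}$ are uniformly equicontinuous on bounded sets.
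\item[(b)] There is $r>0$ such that
\begin{equation}\label{conj}
H_t(\phi(t,x_0))=E(t)H_0(x_0)
\end{equation}
whenever $t\in J$ and $\phi(s,x_0)\in B_r$ for all $s\in[0,t]$.
\end{itemize}
\end{definition}

The uniformity in (a) is what gives the definition its content. Without it, \eqref{conj} would say nothing about the behavior of solutions as $t\to\infty$.

\subsection{Mittag-Leffler function}

We use three known facts. First, for $\mu\in(\frac{\alpha\pi}2,\alpha\pi)$ we have, uniformly as $z\to\infty$ in the sector $|\arg z|\le\mu$,
\begin{equation}\label{asym}
E_{\alpha,\beta}(z)=\frac1\alpha z^{\frac{1-\beta}\alpha}\exp(z^{\frac1\alpha})-\frac{z^{-1}}{\Gamma(\beta-\alpha)}-\frac{z^{-2}}{\Gamma(\beta-2\alpha)}+O(|z|^{-3}),
\end{equation}
and for $|\arg z|\ge\mu$ the same expansion holds without the exponential term \cite[Theorems 1.3 and 1.4]{Podlubny}. Second, $x\mapsto E_\alpha(-x)$ is completely monotone on $\R_{\ge0}$ \cite{Pollard}; in particular, $E_\alpha$ is positive on $\R$. Third, $E_\alpha$ has infinitely many complex zeros \cite[Corollary 3.10]{GKMR}.

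\begin{lemma}\label{lemZeros}
As $\zeta\to\infty$ through the zeros of $E_\alpha$, we have $|\arg\zeta|\to\frac{\alpha\pi}2$ and $\Re\zeta^{1/\alpha}=-\log|\zeta|+O(1)$.
\end{lemma}

\begin{proof}
Let $\mu\in(\frac{\alpha\pi}2,\alpha\pi)$. By the expansion without the exponential term, all large zeros satisfy $|\arg\zeta|<\mu$. Then \eqref{asym} gives $\zeta\exp(\zeta^{1/\alpha})\to\alpha/\Gamma(1-\alpha)$, which proves the second claim. In particular $\Re\zeta^{1/\alpha}<0$, so $\frac{\alpha\pi}2<|\arg\zeta|<\mu$ for large zeros. Since $\mu$ is arbitrary, the first claim follows.
\end{proof}

Near $z=0$ write
\begin{equation}\label{logE}
\log E_\alpha(z)=\sum_{n\ge1}c_nz^n,\qquad N:=\{n\ge1:c_n\ne0\}.
\end{equation}
For the exponential function, $N$ would be $\{1\}$. The next lemma, which is needed only for Theorem~\ref{thmRigid}, says that $N$ is large when $0<\alpha<1$.

\begin{lemma}\label{lemSpan}
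Let $\chi$ be a real polynomial with $\chi(0)\ne0$, and let $n_0\ge1$. Then the monomials $z^n$ with $n\in N$, $n\ge n_0$, span $\R[z]/(\chi)$. In particular, $N$ is infinite.
\end{lemma}

\begin{proof}
Suppose that a nonzero linear functional on $\R[z]/(\chi)$ vanishes on these monomials, and let $a_n$ be its value on $z^n$. The nonzero sequence $(a_n)$ satisfies the linear recurrence with characteristic polynomial $\chi$. Hence $a_n=\sum_{j=1}^mp_j(n)\mu_j^n$, where $m\ge1$, the $\mu_j$ are distinct nonzero complex numbers, and the $p_j$ are nonzero polynomials. By assumption, $a_nc_n=0$ for $n\ge n_0$.

Let $F(z):=zE_\alpha'(z)/E_\alpha(z)=\sum_n nc_nz^n$ and $F_j:=p_j(z\frac d{dz})F$. The operator $z\frac d{dz}$ raises the order of a nonzero pole by exactly one. So $F_j$ is meromorphic in $\C$, and its poles are precisely the zeros of $E_\alpha$. On the other hand,
\[
\sum_{j=1}^mF_j(\mu_jz)=\sum_n na_nc_nz^n
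\]
is a polynomial. Every pole of the first summand is therefore a pole of another summand. That is, for each zero $\zeta$ of $E_\alpha$ there is $j\ge2$ such that $\zeta\mu_j/\mu_1$ is a zero. It follows that for some $\nu\notin\{0,1\}$ there is a sequence $\zeta_l\to\infty$ such that $\zeta_l$ and $\nu\zeta_l$ are zeros.

By Lemma~\ref{lemZeros}, along a subsequence the difference $\arg(\nu\zeta_l)-\arg\zeta_l$ tends to some $\delta\in\{0,\pm\alpha\pi\}$. This difference is congruent to $\arg\nu$ modulo $2\pi$, so it eventually equals $\delta$. Thus
\[
(\nu\zeta_l)^{1/\alpha}=e^{i\delta/\alpha}|\nu|^{1/\alpha}\zeta_l^{1/\alpha},\qquad e^{i\delta/\alpha}=\pm1 .
\]
By Lemma~\ref{lemZeros} again, $\Re(\nu\zeta_l)^{1/\alpha}/\Re\zeta_l^{1/\alpha}\to1$. Hence $\delta=0$ and $|\nu|=1$, which gives the contradiction $\nu=1$.
\end{proof}

Now let $A$ be hyperbolic. Let $\R^d=X^s\oplus X^u$ be the spectral splitting that corresponds to $\Lambda_\alpha^s$ and $\Lambda_\alpha^u$, and let $P$ be the projection onto $X^u$ along $X^s$. The operator $W:=(A|_{X^u})^{1/\alpha}$ is real, and its eigenvalues have positive real parts. Put
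\[
U(t):=\frac1\alpha e^{tW}P\quad(t\in\R),\qquad M:=WA^{-1}P,\qquad q(t):=t^{\alpha-1}(1+t)^{-2\alpha}.
\]
If $X^u=\{0\}$, then $U=0$ and $M=0$. The matrices $E(t)$, $K(t)$, $U(t)$ and $M$ are functions of $A$, so they all commute.

\begin{lemma}\label{lemMatrix}
Let $A$ be hyperbolic.
\begin{itemize}
\item[(i)] For $t>0$ we have $E(t)=U(t)+R(t)$ and $K(t)=MU(t)+Q(t)$, where
\[
\|R(t)\|\le C(1+t)^{-\alpha},\qquad\|Q(t)\|\le Cq(t).
\]
\item[(ii)] The set $Z(A)$ is finite. With respect to $X^s\oplus X^u$,
\begin{equation}\label{factor}
E(t)=S(t)\,\mathrm{diag}\big((1+t)^{-\alpha}\id,\;e^{tW}\big),
\end{equation}
where $S(t)$ is bounded on $\R_{\ge0}$ and $S(t)^{-1}$ is bounded on every closed set $J\subset\R_{\ge0}$ disjoint from $Z(A)$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\mu$ in \eqref{asym} so that the eigenvalues in $\Lambda_\alpha^s$ satisfy $|\arg\lambda|>\mu$. We have
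\[
E_{\alpha,\beta}(t^\alpha A)=\frac1{2\pi i}\oint E_{\alpha,\beta}(t^\alpha\lambda)(\lambda-A)^{-1}\,d\lambda,
\]
where the contour consists of small circles about the eigenvalues. Insert the expansions for $\beta=1$ and $\beta=\alpha$. Since $1/\Gamma(0)=0$, we obtain, as $t\to\infty$,
\[
R(t)=-\frac{t^{-\alpha}}{\Gamma(1-\alpha)}A^{-1}+O(t^{-2\alpha}),\qquad Q(t)=O(t^{-1-\alpha}).
\]
On bounded intervals $R(t)$ and $t^{1-\alpha}Q(t)$ are bounded, and (i) follows.

The continuous function $S$ defined by \eqref{factor} has a limit as $t\to\infty$, equal to $-A^{-1}/\Gamma(1-\alpha)$ on $X^s$ and to $\alpha^{-1}\id$ on $X^u$. This limit is invertible, which gives the bounds in (ii) and shows that $Z(A)$ is bounded. As the zeros of $E_\alpha$ are isolated, $Z(A)$ is finite.
\end{proof}

\begin{lemma}\label{lemConv}
For $0\le\beta\le1+\alpha$ and $s\ge0$,
\[
\int_0^sq(s-\tau)(1+\tau)^{-\beta}\,d\tau\le C(1+s)^{-\beta}.
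\]
\end{lemma}

\begin{proof}
The function $q$ is integrable on $(0,\infty)$. This settles the case $s\le1$, and also the part $\tau\ge s/2$ of the integral. If $s\ge1$ and $\tau\le s/2$, then
\[
q(s-\tau)(1+\tau)^{-\beta}\le C(1+s)^{-1-\alpha}(1+\tau)^{-\beta}\le C(1+s)^{-\beta}(1+\tau)^{-1-\alpha},
\]
and the last factor is integrable.
\end{proof}

\section{Linearization of Fractional Differential Equations}

If $A$ has an eigenvalue in $\Lambda_\alpha^u$, we put
\[
\theta_A:=\frac{\min\{\Re\lambda^{1/\alpha}:\lambda\in\sigma(A)\cap\Lambda_\alpha^u\}}{\max\{\Re\lambda^{1/\alpha}:\lambda\in\sigma(A)\cap\Lambda_\alpha^u\}}\in(0,1].
\]
The following is our main theorem.

\begin{theorem}\label{thmHG}
Let $A$ be hyperbolic and let $f$ satisfy \eqref{Fcond}. Let $J\subset\R_{\ge0}$ be a closed set which contains $0$ and is disjoint from the finite set $Z(A)$. Let $\theta=1$ if $\sigma(A)\subset\Lambda_\alpha^s$, and let $0<\theta<\theta_A$ otherwise.

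Then \eqref{mainEq} has a linearizing family $(H_t)_{t\in J}$. The maps $(t,\xi)\mapsto H_t^{\pm1}(\xi)$ are continuous, $H_t^{\pm1}-\id$ is bounded uniformly in $t$, and
\begin{equation}\label{holder}
\|H_t^{\pm1}(\xi)-H_t^{\pm1}(\hat\xi)\|\le\|\xi-\hat\xi\|+C\|\xi-\hat\xi\|^\theta
\end{equation}
for all $t\in J$ and $\xi,\hat\xi\in\R^d$. In particular, if $Z(A)=\emptyset$, one can take $J=\R_{\ge0}$.
\end{theorem}

The proof has two preparatory steps. We first estimate a family of solution operators of the inhomogeneous linear equation in weighted norms, and then use them to recover a nonlinear solution from its value at one time.

Fix $A$, $J$ and $\theta$ as in the theorem. By the choice of $\theta$, there are $a>0$ and $0<b'<b$ such that
\begin{equation}\label{ab}
\theta b<a,\qquad\|U(-t)\|\le Ce^{-at},\qquad\|U(t)\|\le Ce^{b't}\qquad(t\ge0).
\end{equation}
When $X^u=\{0\}$, we may take $a=2$ and $b=1$. Until the end of the proof, the constants $C$ depend only on $\alpha,A,J,\theta$ and these choices.

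\medskip
{\bf Lyapunov--Perron operators on weighted spaces}

A continuous function $\rho>0$ on $\R_{\ge0}$ is called a \emph{weight of rate $c$} if $(1+s)^\alpha\rho(s)$ is nondecreasing and $e^{-cs}\rho(s)$ is nonincreasing. For $t\ge0$ define
\[
\rho_t(s):=\begin{cases}\Big(\dfrac{1+t}{1+s}\Big)^\alpha,&0\le s\le t,\\[2ex] e^{b(s-t)},&s\ge t.\end{cases}
\]
Then $\rho_t\ge1=\rho_t(t)$, and $\rho_t$ is a weight of rate $b$. The function $\rho_t^\theta$ and the constant function $1$ are weights of rate $\theta b$. From \eqref{factor} and \eqref{ab} we get
\begin{equation}\label{EE}
\|E(s)E(t)^{-1}\|\le C\rho_t(s)\qquad(s\ge0,\ t\in J).
\end{equation}

For $0\le T\le\infty$ and continuous $g$, put
\[
L_Tg:=\alpha M\int_0^TU(-\tau)g(\tau)\,d\tau,\qquad\cT_Tg:=K*g-E(\cdot)L_Tg,
\]
provided that the integral converges. By \eqref{voc}, $\cT_Tg$ is a solution of $\CD x=Ax+g$. The operator $\cT_\infty$ is the linear part of the Lyapunov--Perron operator of \cite{CDSTmanifold,CDSTinstab}. Since $\alpha U(s)U(-\tau)=U(s-\tau)$, Lemma~\ref{lemMatrix} gives
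\begin{equation}\label{Tformula}
(\cT_Tg)(s)=(Q*g)(s)-R(s)L_Tg+M\int_T^sU(s-\tau)g(\tau)\,d\tau .
\end{equation}

\begin{proposition}\label{propT}
There is a constant $C$ such that
\begin{itemize}
\item[(i)] $\|\cT_\infty g\|_\rho\le C\|g\|_\rho$ for every weight $\rho$ of rate $\theta b$ and every $g\in C_\rho$;
\item[(ii)] $\|\cT_tg\|_{\rho_t}\le C\|g\|_{\rho_t}$ for every $t\ge0$ and every $g\in C_{\rho_t}$.
\end{itemize}
\end{proposition}

\begin{proof}
In case (i) let $T=\infty$, and in case (ii) let $T=t$ and $\rho=\rho_t$. We may assume that $\|g\|_\rho=1$. We bound each term of \eqref{Tformula} by $C\rho(s)$.

For $\tau\le s$ we have $\rho(\tau)\le(1+\tau)^{-\alpha}(1+s)^\alpha\rho(s)$. Lemma~\ref{lemConv} with $\beta=\alpha$ therefore gives $\|(Q*g)(s)\|\le C\rho(s)$.

For $s\le\tau<T$ we have $\rho(\tau)\le e^{\theta b(\tau-s)}\rho(s)$. In case (ii) this holds because $\rho_t$ decreases on $[0,t]$. Hence, for $s\le T$,
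\[
\int_s^T\|U(s-\tau)g(\tau)\|\,d\tau\le C\rho(s)\int_s^\infty e^{-(a-\theta b)(\tau-s)}\,d\tau\le C\rho(s).
\]
This bounds the third term when $s\le T$. Taking $s=0$, we also get $\|L_Tg\|\le C\rho(0)$. So the second term is at most $C(1+s)^{-\alpha}\rho(0)\le C\rho(s)$ for all $s\ge0$.

It remains to treat the third term in case (ii) for $s\ge t$. It is at most
\[
C\int_t^se^{b'(s-\tau)}e^{b(\tau-t)}\,d\tau\le\frac{C}{b-b'}\,\rho_t(s).\qedhere
\]
\end{proof}

{\bf The terminal value problem}

Let $f_r$ be the composition of $f$ with the nearest point projection onto $B_r$. Then $f_r=f$ on $B_r$, the Lipschitz constant of $f_r$ is at most $\ell:=\ell_f(r)$, and $\|f_r\|\le r\ell$ everywhere. By \eqref{Fcond}, we can make $\ell$ as small as we wish. We assume $\ell\le1$ and $\|f_r\|\le\frac12$, so that
\begin{equation}\label{interp}
\|f_r(x)-f_r(\hat x)\|\le\min\{1,\|x-\hat x\|\}\le\|x-\hat x\|^\theta .
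\end{equation}
As long as a solution of \eqref{mainEq} stays in $B_r$, it also solves
\begin{equation}\label{cutEq}
\CD x(t)=Ax(t)+f_r(x(t)).
\end{equation}

\begin{proposition}\label{propTerminal}
If $r$ is small enough, then for every $t\in J$ and $\xi\in\R^d$ there is exactly one solution $x(\cdot;t,\xi)$ of \eqref{cutEq} on $\R_{\ge0}$ which takes the value $\xi$ at time $t$. Moreover,
\begin{equation}\label{terminalEst}
\|x(s;t,\xi)-x(s;t,\hat\xi)\|\le C\rho_t(s)\|\xi-\hat\xi\|\qquad(s\ge0).
\end{equation}
\end{proposition}

\begin{proof}
Define $\cS_tg:=\cT_tg-E(\cdot)E(t)^{-1}(\cT_tg)(t)$. By Proposition~\ref{propT}(ii), \eqref{EE} and $\rho_t(t)=1$, the norm of $\cS_t$ on $C_{\rho_t}$ is at most a constant $C_1$ independent of $t\in J$. Choose $r$ so that $C_1\ell\le\frac12$.

By \eqref{voc}, a continuous function $x$ solves \eqref{cutEq} if and only if $x=E(\cdot)c+\cT_tf_r(x)$ for some $c\in\R^d$. Since $E(t)$ is invertible, the condition $x(t)=\xi$ determines $c$. The terminal value problem is thus equivalent to
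\begin{equation}\label{terminalFix}
x=E(\cdot)E(t)^{-1}\xi+\cS_tf_r(x).
\end{equation}
As $f_r$ is bounded and $\rho_t\ge1$, the right-hand side belongs to $C_{\rho_t}$ for every continuous $x$. On $C_{\rho_t}$ it is a contraction with constant $\frac12$. This proves existence and uniqueness. Subtracting two instances of \eqref{terminalFix} and using \eqref{EE} gives \eqref{terminalEst}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmHG}]
Decrease $r$ so that also $C_2\ell\le\frac12$, where $C_2$ is the constant in Proposition~\ref{propT}(i). If $x$ solves \eqref{cutEq}, then
\begin{equation}\label{pairing}
y:=x-\cT_\infty f_r(x)
\end{equation}
solves \eqref{linEq}, and $\|x(s)-y(s)\|\le C_2\sup\|f_r\|$ for all $s$. Conversely, let $y$ solve \eqref{linEq}. The map $u\mapsto\cT_\infty f_r(y+u)$ is a contraction on the space of bounded continuous functions. If $u$ is its fixed point, then $x=y+u$ solves \eqref{cutEq}, and it is the only solution that satisfies \eqref{pairing}. So \eqref{pairing} is a bijection between the solutions of \eqref{cutEq} and those of \eqref{linEq}, and it sends $0$ to $0$.

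Let $t\in J$. Evaluation at time $t$ is a bijection from each of these two sets of solutions onto $\R^d$, by Proposition~\ref{propTerminal} and the invertibility of $E(t)$. Therefore the rule $H_t(x(t)):=y(t)$ defines a bijection of $\R^d$. Explicitly,
\begin{equation}\label{Hformula}
H_t(\xi)=\xi-\big(\cT_\infty f_r(x(\cdot;t,\xi))\big)(t).
\end{equation}
We have $H_t(0)=0$, and $H_t^{\pm1}-\id$ is uniformly bounded. Property (b) of Definition~\ref{defLin} holds because
\[
H_t(x(t))=y(t)=E(t)y(0)=E(t)H_0(x(0)).
\]

We now prove \eqref{holder}, which implies property (a). Let $x,\hat x$ be two solutions of \eqref{cutEq}, let $y,\hat y$ be the corresponding solutions of \eqref{linEq}, and put $u=x-y$, $\hat u=\hat x-\hat y$ and $\rho=\rho_t^\theta$. By Proposition~\ref{propT}(i), \eqref{interp} and \eqref{terminalEst},
\[
\|u(t)-\hat u(t)\|\le\|u-\hat u\|_\rho\le C_2\|f_r(x)-f_r(\hat x)\|_\rho\le C\|x(t)-\hat x(t)\|^\theta .
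\]
This gives \eqref{holder} for $H_t$. For the inverse, note that pointwise
\[
\|f_r(y+u)-f_r(\hat y+\hat u)\|\le\|y-\hat y\|^\theta+\ell\|u-\hat u\|.
\]
By \eqref{EE}, $\|y(s)-\hat y(s)\|\le C\rho_t(s)\|y(t)-\hat y(t)\|$. Hence
\[
\|u-\hat u\|_\rho\le C\|y(t)-\hat y(t)\|^\theta+\tfrac12\|u-\hat u\|_\rho .
\]
The left-hand side is finite because $u-\hat u$ is bounded. So $\|u(t)-\hat u(t)\|\le C\|y(t)-\hat y(t)\|^\theta$, which gives \eqref{holder} for $H_t^{-1}$.

Finally, let $(t',\xi')\to(t,\xi)$ in $J\times\R^d$, let $x=x(\cdot;t,\xi)$, and let $y$ be given by \eqref{pairing}. Then
\[
\|H_{t'}(\xi')-H_t(\xi)\|\le\|H_{t'}(\xi')-H_{t'}(x(t'))\|+\|y(t')-y(t)\|,
\]
which tends to $0$ by \eqref{holder}. The same argument applies to $H_t^{-1}$.
\end{proof}

The theorem yields a normal form which is an ordinary differential equation and depends neither on $\alpha$ nor on the individual eigenvalues.

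\begin{corollary}\label{corNormal}
Under the assumptions of Theorem~\ref{thmHG}, let $k:=\dim X^u$. There is a family of homeomorphisms with property (a) of Definition~\ref{defLin} which carries the solutions of \eqref{mainEq}, in the sense of property (b), to the solutions of
\[
\dot u=-\frac{u}{1+t},\qquad\dot v=v,\qquad(u,v)\in\R^{d-k}\times\R^k .
\]
\end{corollary}

\begin{proof}
Identify $X^s$ with $\R^{d-k}$. By the topological classification of linear flows \cite[Section 22]{Arnold}, there is a homeomorphism $\psi:X^u\to\R^k$ with $\psi(0)=0$ and $\psi(e^{tW}v)=e^t\psi(v)$. Put $\Theta(u,v):=(\|u\|^{\frac1\alpha-1}u,\psi(v))$. By Lemma~\ref{lemMatrix}(ii) and $S(0)=\id$, the maps $\Theta\circ S(t)^{-1}\circ H_t$ have the required properties.
\end{proof}

\begin{remark}
(i) The condition $Z(A)=\emptyset$ holds whenever the spectrum of $A$ is real. By Lemma~\ref{lemZeros}, the rays through the zeros of $E_\alpha$ and the two rays $|\arg z|=\frac{\alpha\pi}2$ form a closed set, which consists of countably many rays and meets $\R$ only at $0$. For any $A$, the spectrum of $A+s\,\id$ avoids this set for all but countably many real $s$. So Theorem~\ref{thmHG} holds with $J=\R_{\ge0}$ for an open set of matrices of full measure. For these matrices, Proposition~\ref{propTerminal} also shows that different solutions cannot meet while they stay in $B_r$. For scalar and triangular systems, this was proved globally in \cite{CongTuan}.

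(ii) For every hyperbolic $A$ we can take $J=\{0\}\cup[T,\infty)$ with $T$ large. Let $x_0$ be small. If $H_0(x_0)\in X^s$, then the solution of \eqref{cutEq} stays in $B_r$ and tends to $0$, by continuous dependence on $[0,T]$ and by \eqref{holder} for $t\ge T$. Otherwise $E(t)H_0(x_0)$ is unbounded, and the solution leaves $B_r$. Thus Theorem~\ref{thmHG} contains the stability theorem of \cite{CDSTstab}, the hyperbolic case of the instability theorem of \cite{CDSTinstab}, and a topological form of the stable manifold theorem of \cite{CDSTmanifold}.

(iii) Deducing H\"older continuity from an inequality like \eqref{interp} is a standard device for ordinary differential equations; for H\"older versions of Palmer's theorem see e.g., \cite{ShiXiong}. Norms with algebraic weights were applied to fractional systems in \cite{CTT}.
\end{remark}

\section{Regularity of the Linearization}

For smooth ordinary differential equations, a nonresonant sink is smoothly linearizable \cite{Sternberg}, and a planar saddle is $C^1$ linearizable \cite{HartmanC1}. Both statements change in the fractional case.

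A linearizing family is called \emph{uniformly $C^m$} if, on a fixed neighborhood of $0$, the maps $H_t^{\pm1}$ are of class $C^m$ and their derivatives up to order $m$ are bounded uniformly in $t$. It is called \emph{uniformly Lipschitz} if the maps $H_t^{\pm1}$ have a common Lipschitz constant on such a neighborhood.

\begin{theorem}\label{thmSmooth}
Let $m\ge1$ be an integer and let $T\ge0$.
\begin{itemize}
\item[(i)] Suppose that $\sigma(A)\subset\Lambda_\alpha^s$, that $f$ is $C^m$ near $0$, and that $m\le1+\frac1\alpha$. Then \eqref{mainEq} has a uniformly $C^m$ linearizing family on every set $J$ as in Theorem~\ref{thmHG}.
\item[(ii)] If $m>1+\frac1\alpha$, the scalar equation $\CD x=-x+x^m$ has no uniformly $C^m$ linearizing family on $\{0\}\cup[T,\infty)$.
\item[(iii)] The planar system $\CD u=-u$, $\CD v=v+uv$ has no uniformly Lipschitz linearizing family on $\{0\}\cup[T,\infty)$, although Theorem~\ref{thmHG} applies to it with $J=\R_{\ge0}$ and every $\theta\in(0,1)$.
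\end{itemize}
\end{theorem}

\begin{proof}
(i) The proof of Theorem~\ref{thmHG} uses only that $f_r=f$ on $B_r$ and that the supremum and the Lipschitz constant $\ell$ of $f_r$ are small. We may therefore take $f_r(x):=\vartheta(x/r)f(x)$, where $\vartheta$ is smooth, equals $1$ on $B_1$ and vanishes outside $B_2$. Then $\ell\le C\ell_f(2r)$, and $f_r$ is $C^m$ with compact support.

Since $X^u=\{0\}$, we have $\cT_tg=\cT_\infty g=Q*g$. In particular, \eqref{terminalFix} can be regarded as an equation in $C([0,t];\R^d)$. Let $1\le j\le m$. Then $j\alpha\le1+\alpha$, so by Lemma~\ref{lemConv} convolution with $Q$ is bounded on this space for the norm $\|\cdot\|_{\rho_t^j}$, uniformly in $t$. By \eqref{EE} and $\rho_t\le\rho_t^j$, the same is true of $\cS_t$. Fix $r$ so that $\ell\|\cS_t\|\le\frac12$ for each of these $m$ norms and all $t\in J$.

By the implicit function theorem, $\xi\mapsto x(\cdot;t,\xi)\in C([0,t];\R^d)$ is of class $C^m$. Differentiating \eqref{terminalFix}, we find
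\[
\partial_\xi x=E(\cdot)E(t)^{-1}+\cS_t\big[Df_r(x)\partial_\xi x\big],\qquad
\partial_\xi^jx=\cS_t\big[Df_r(x)\partial_\xi^jx+F_j\big]\quad(j\ge2).
\]
Here $F_j$ is a finite sum of terms $D^if_r(x)(\partial_\xi^{j_1}x,\dots,\partial_\xi^{j_i}x)$ with $i\ge2$ and $j_1+\dots+j_i=j$. By induction on $j$, we get $\|\partial_\xi^jx(s)\|\le C\rho_t(s)^j$ for $s\le t$, with $C$ independent of $t$ and $\xi$. The same bound then holds for $\partial_\xi^j[f_r(x(s))]$. By \eqref{Hformula}, the derivatives of $H_t$ of orders $1,\dots,m$ are bounded uniformly in $t$. By \eqref{holder} with $\theta=1$, the matrices $DH_t(\xi)$ have uniformly bounded inverses. The inverse function theorem now gives the bounds for $H_t^{-1}$.

(ii) Here $E(t)=E_\alpha(-t^\alpha)$ is positive and comparable to $(1+t)^{-\alpha}$. Also $K=-E'\ge0$, and \eqref{asym} gives $t^{1+\alpha}K(t)\to\alpha/\Gamma(1-\alpha)$. By \eqref{voc}, for fixed $t$ and $x_0\to0$,
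\[
\phi(t,x_0)=E(t)x_0+\kappa(t)x_0^m+o(x_0^m),\qquad\kappa:=K*E^m .
\]
For large $t$, $\kappa(t)$ is comparable to $t^{-1-\alpha}$. Indeed, the upper bound follows from Lemma~\ref{lemConv}, since $m\alpha>1+\alpha$, and the lower bound follows from $\kappa(t)\ge\int_0^1K(t-\tau)E(\tau)^m\,d\tau$.

Suppose that a uniformly $C^m$ family exists. Write $H_0^{-1}(y)=p_1y+\dots+p_my^m+o(y^m)$, where $p_1\ne0$. For $t\ge T$ and small $\eta$, \eqref{conj} gives $H_t^{-1}(\eta)=\phi\big(t,H_0^{-1}(\eta/E(t))\big)$. The Taylor coefficient of $\eta^m$ in this function is
\[
E(t)^{-m}\big(p_mE(t)+p_1^m\kappa(t)\big).
\]
Its modulus is comparable to $t^{(m-1)\alpha}$ if $p_m\ne0$, and to $t^{(m-1)\alpha-1}$ if $p_m=0$. In both cases it is unbounded, a contradiction.

(iii) Put $e_\pm(t):=E_\alpha(\pm t^\alpha)$ and $k_+(t):=t^{\alpha-1}E_{\alpha,\alpha}(t^\alpha)$. By \eqref{asym} and positivity, there is $c>0$ with $e_+(t)\ge ce^t$ and $k_+(t)\ge ce^t$ for all $t>0$. Also $\|E(t)\|\le Ce^t$. The solution starting at $(u_0,v_0)$ is $(u_0e_-(t),v_0V(t))$, where
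\[
V=e_++u_0\,k_+*(e_-V).
\]
For $u_0>0$, Picard iteration gives $V\ge e_+$. Consequently,
\begin{equation}\label{Vgrowth}
e^{-t}V(t)\ge c^2u_0\int_0^te_-(\tau)\,d\tau\longrightarrow\infty\qquad(t\to\infty).
\end{equation}
Suppose that a uniformly Lipschitz family exists. Fix $u_0>0$ so small that the solution $(u_0e_-,0)$ and its images under the maps $H_t$ stay in the interior of $B_r$ and of the neighborhood on which the Lipschitz bounds hold. Given $t\ge T$, the same is true up to time $t$ for the solution starting at $(u_0,v_0)$, if $v_0\ne0$ is small enough. Applying \eqref{conj} to both solutions yields $|v_0|V(t)\le C\|E(t)\|\,|v_0|$. Thus $V(t)\le Ce^t$ for all $t\ge T$, which contradicts \eqref{Vgrowth}.
\end{proof}

\section{Obstructions to Linearization}

We first show that both spectral conditions in Theorem~\ref{thmHG} are necessary.

\begin{theorem}\label{thmNec}
Let $A\in\R^{d\times d}$.
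\begin{itemize}
\item[(i)] If $A$ is not hyperbolic, there is a polynomial $f$ satisfying \eqref{Fcond} such that \eqref{mainEq} has no linearizing family on any set $\{0\}\cup[T,\infty)$.
\item[(ii)] If $Z(A)\ne\emptyset$ and $t_0:=\min Z(A)$, there is a polynomial $f$ satisfying \eqref{Fcond} such that \eqref{mainEq} has no linearizing family on $\{0,t_0\}$.
\end{itemize}
Consequently, \eqref{mainEq} has a linearizing family on $\R_{\ge0}$ for every $f$ satisfying \eqref{Fcond} if and only if $A$ is hyperbolic and $Z(A)=\emptyset$.
\end{theorem}

\begin{proof}
By the real Jordan form, there are linear coordinates $z_1,\dots,z_n$ on $\R^d$ in which
\[
(Ax)_j=\lambda_jz_j+\eps_jz_{j+1}.
\]
Here either $\lambda_j$ and $z_j$ are real, or $\operatorname{Im}\lambda_j>0$ and $z_j$ is complex. Moreover $\eps_j\in\{0,1\}$, and $\eps_j=0$ unless $j<n$ and $\lambda_{j+1}=\lambda_j$. In both parts, the component $f_j$ will depend on $z_j$ only.

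(i) Call $j$ \emph{critical} if $\lambda_j=0$ or $\arg\lambda_j=\frac{\alpha\pi}2$. Put $\omega_j:=1$ in the first case and $\omega_j:=e^{i(1-\alpha)\pi/2}$ in the second, so that $\Re(\omega_j\lambda_j)=0$. Let $f_j:=-\overline{\omega_j}\,|z_j|^2z_j$ for critical $j$, and $f_j:=0$ otherwise. We claim that every bounded solution of \eqref{mainEq} on $\R_{\ge0}$ satisfies
\begin{equation}\label{liminf}
\liminf_{t\to\infty}\|x(t)\|=0 .
\end{equation}

We use the classical positivity property of the fractional integral: for continuous complex-valued $w$,
\begin{equation}\label{positive}
\Re\Big(\omega_j\int_0^t\overline{I^\alpha w}\;w\,d\tau\Big)\ge0 .
\end{equation}
To verify it, extend $w$ by zero outside $[0,t]$ and replace the kernel of $I^\alpha$ by $e^{-\sigma s}s^{\alpha-1}/\Gamma(\alpha)$ with $\sigma>0$. The Fourier transform $(\sigma+i\xi)^{-\alpha}$ of this kernel has argument in $(-\frac{\alpha\pi}2,\frac{\alpha\pi}2)$, while $|\arg\omega_j|\le\frac{(1-\alpha)\pi}2$. Plancherel's theorem gives the inequality for the modified kernel, and we let $\sigma\to0$.

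Let $x$ be a bounded solution and let $j$ be critical. Put $w:=\lambda_jz_j+\eps_jz_{j+1}+f_j(z_j)$, so that $z_j=z_j(0)+I^\alpha w$. Then
\[
\int_0^tw\,d\tau=I^{1-\alpha}\big(z_j-z_j(0)\big)(t)=O(t^{1-\alpha}).
\]
Together with \eqref{positive}, this gives $\Re\big(\omega_j\int_0^t\overline{z_j}\,w\,d\tau\big)\ge-Ct^{1-\alpha}$. On the other hand, $\Re(\omega_j\overline{z_j}\,w)=-|z_j|^4+\eps_j\Re(\omega_j\overline{z_j}\,z_{j+1})$. Hence
\[
\int_0^t|z_j|^4\,d\tau\le Ct^{1-\alpha}+C\eps_j\int_0^t|z_{j+1}|\,d\tau .
\]
By downward induction on $j$ and H\"older's inequality, $t^{-1}\int_0^t|z_j|\,d\tau\to0$ for all critical $j$. The other coordinates form a bounded solution of a hyperbolic linear system, so they tend to $0$ by Lemma~\ref{lemMatrix}. This proves \eqref{liminf}.

Suppose now that $(H_t)$ is a linearizing family on $\{0\}\cup[T,\infty)$. Let $j$ be the smallest critical index. For $\delta>0$, let $y$ be the solution of \eqref{linEq} whose only nonzero coordinate is $z_j(t)=\delta E_\alpha(\lambda_jt^\alpha)$. The modulus of $E_\alpha(\lambda_jt^\alpha)$ equals $1$ if $\lambda_j=0$, and otherwise it tends to $1/\alpha$ by \eqref{asym}. So $\|y(t)\|\le C\delta$ for all $t$, and $\liminf_{t\to\infty}\|y(t)\|>0$.

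Let $x:=\phi(\cdot,H_0^{-1}(y(0)))$. If $\delta$ is small, then $\|x(t)\|\le r/2$ on $[0,T]$ by continuous dependence, and $\|H_t^{-1}(y(t))\|\le r/2$ for $t\ge T$ by equicontinuity. By \eqref{conj}, there can be no first time at which $\|x(t)\|=r$. So $x$ stays in $B_r$, and $y(t)=H_t(x(t))$ for all $t\ge T$. Now \eqref{liminf} and equicontinuity give $\liminf_{t\to\infty}\|y(t)\|=0$, a contradiction.

(ii) Put $e_j(s):=E_\alpha(\lambda_js^\alpha)$ and $k_j(s):=s^{\alpha-1}E_{\alpha,\alpha}(\lambda_js^\alpha)$. If $e_j(t_0)\ne0$, let $f_j:=0$. If $e_j(t_0)=0$, we claim that
\[
\kappa_{j,m}:=\int_0^{t_0}k_j(t_0-s)\,e_j(s)\,|e_j(s)|^{2m}\,ds\ne0\qquad\hbox{for some }m\ge1 .
\]
Otherwise, by the Weierstrass approximation theorem,
\begin{equation}\label{moments}
\int_0^{t_0}k_j(t_0-s)\,e_j(s)\,\psi(|e_j(s)|^2)\,ds=0
\end{equation}
for every continuous $\psi$ with $\psi(0)=0$. Take $\psi(\sigma):=\sigma\max\{\delta-\sigma,0\}$. Since $e_j$ has no zero in $[0,t_0)$, for small $\delta>0$ the integrand is supported in a small left neighborhood of $t_0$. There
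\[
k_j(t_0-s)e_j(s)=c\,(t_0-s)^{\alpha-1+l}(1+o(1)),
\]
where $c\ne0$ and $l$ is the order of the zero $t_0$ of $e_j$. So the integrand has almost constant argument and does not vanish identically. This contradicts \eqref{moments} and proves the claim.

For such an $m$, let $f_j:=|z_j|^{2m}z_j$. By \eqref{voc}, the solution of $\CD z=\lambda_jz+f_j(z)$ with small initial value $\zeta$ satisfies $z(s)=e_j(s)\zeta+O(|\zeta|^{2m+1})$ on $[0,t_0]$. Inserting this into \eqref{voc} again, we get
\[
z(t_0)=\kappa_{j,m}|\zeta|^{2m}\zeta+O(|\zeta|^{4m+1}).
\]
Thus, for every $j$, a small solution of $\CD z=\lambda_jz+f_j(z)$ which vanishes at $t_0$ vanishes identically. By downward induction on $j$, if $x_0$ is small and $\phi(t_0,x_0)=0$, then $x_0=0$.

However, there are arbitrarily small $y_0\ne0$ with $E(t_0)y_0=0$. If a linearizing family existed, $x_0:=H_0^{-1}(y_0)$ would be small and nonzero, and \eqref{conj} would give $\phi(t_0,x_0)=0$. This is a contradiction.

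The last assertion follows from (i), (ii) and Theorem~\ref{thmHG}.
\end{proof}

Our last theorem shows that the dependence of $H_t$ on $t$ can never be removed. It assumes no differentiability of $f$ or of the conjugacy, and it uses only small times.

\begin{theorem}\label{thmRigid}
Let $f$ satisfy \eqref{Fcond}, and let $B\in\R^{d\times d}$ be invertible. Suppose that $h$ is a homeomorphism between neighborhoods of $0\in\R^d$ such that $h(0)=0$ and
\[
h(\phi(t,x))=E_\alpha(t^\alpha B)h(x)
\]
for all $(t,x)$ in a neighborhood of $(0,0)$ in $\R_{\ge0}\times\R^d$. Then $f$ vanishes in a neighborhood of the origin.
\end{theorem}

\begin{proof}
Put $p:=h^{-1}$ and $g(x):=Ax+f(x)$. There are $\delta,t_1>0$ such that
\begin{equation}\label{pconj}
p(E_\alpha(t^\alpha B)y)=\phi(t,p(y))\qquad(\|y\|<\delta,\ 0\le t\le t_1).
\end{equation}
We will show that $p$ is positively homogeneous.

\emph{Step 1: differential equations for $p$.} Let $\mathcal A$ be the finite-dimensional commutative algebra of real polynomials in $B$. For $v\in\mathcal A$, let $\partial_v$ be the derivative in the direction $v$ of functions on $\mathcal A$; it is linear in $v$. Fix $y$ with $\|y\|<\delta$, and an open ball $\Omega\subset\mathcal A$ about $0$ such that $\|e^uy\|<\delta$ for $u\in\Omega$. Define continuous functions on $\Omega$ by
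\[
\Phi(u):=p(e^uy),\qquad\Psi(u):=g(\Phi(u)).
\]
With the coefficients from \eqref{logE}, put $L(\tau):=\sum_{n\ge1}c_n\tau^nB^n\in\mathcal A$ for small $\tau$, so that $e^{L(\tau)}=E_\alpha(\tau B)$. Apply \eqref{pconj} to $e^uy$. The integral form of \eqref{mainEq} then reads
\begin{equation}\label{PhiPsi}
\Phi(u+L(t^\alpha))=\Phi(u)+\frac1{\Gamma(\alpha)}\int_0^t(t-s)^{\alpha-1}\Psi(u+L(s^\alpha))\,ds,
\end{equation}
for $u$ in any compact subset of $\Omega$ and all small $t$. This identity is linear in $(\Phi,\Psi)$ and invariant under translations in $u$. Hence it also holds, on smaller domains, for the mollifications $\Phi_\eps$ and $\Psi_\eps$.

Let $\mathcal D$ be the commutative ring of differential operators on $\mathcal A$ with constant real coefficients. Define $D_n\in\mathcal D$ by the identity of formal power series
\[
\sum_{n\ge0}\tau^nD_n=\exp\Big(\sum_{n\ge1}c_n\tau^n\partial_{B^n}\Big).
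\]
The Taylor series at $\tau=0$ of the smooth function $\Phi_\eps(u+L(\tau))$ is $\sum_n\tau^nD_n\Phi_\eps(u)$, and likewise for $\Psi_\eps$. The operator $I^\alpha$ maps $t^{n\alpha}/\Gamma(n\alpha+1)$ to $t^{(n+1)\alpha}/\Gamma((n+1)\alpha+1)$. Comparing the expansions of the two sides of \eqref{PhiPsi} in powers of $t^\alpha$, and then letting $\eps\to0$, we obtain
\[
\Gamma((n+1)\alpha+1)\,D_{n+1}\Phi=\Gamma(n\alpha+1)\,D_n\Psi\qquad(n\ge0)
\]
in the sense of distributions on $\Omega$. Since $D_0=1$ and $D_1=\partial_B/\Gamma(\alpha+1)$, the case $n=0$ says that $\Psi=\partial_B\Phi$. By induction, $D_n\Phi=\partial_B^n\Phi/\Gamma(n\alpha+1)$ for all $n$.

Let $\mathcal I\subset\mathcal D$ be the ideal of operators that annihilate $\Phi$ on $\Omega$. We have shown that
\[
\exp\Big(\sum_{n\ge1}c_n\tau^n\partial_{B^n}\Big)=E_\alpha(\tau\partial_B)
\]
as formal power series over $\mathcal D/\mathcal I$. Taking formal logarithms gives $c_n(\partial_{B^n}-\partial_B^n)\in\mathcal I$ for all $n$. Therefore, if $V\subset\R[z]$ is the span of the monomials $z^n$ with $n\in N$, then
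\begin{equation}\label{congr}
\partial_{\pi(B)}\equiv\pi(\partial_B)\pmod{\mathcal I}\qquad\hbox{for every polynomial }\pi\in V .
\end{equation}

\emph{Step 2: homogeneity.} By Lemma~\ref{lemSpan}, $V$ has infinite dimension. So there is a nonzero $\pi_1\in V$ with $\pi_1(B)=0$, and $\pi_1(\partial_B)\in\mathcal I$ by \eqref{congr}. Write $\pi_1=z^{n_0}\chi$ with $\chi(0)\ne0$. Since $B$ is invertible, $\chi(B)=0$. By Lemma~\ref{lemSpan}, there is $\pi_0\in V$ which is divisible by $z^{n_0}$ and congruent to $1$ modulo $\chi$. Then $\pi_0(B)=\id$, and $\pi_1$ divides $\pi_0(\pi_0-1)$. By \eqref{congr},
\[
\partial_{\id}(\partial_{\id}-1)\equiv\pi_0(\partial_B)\big(\pi_0(\partial_B)-1\big)\equiv0\pmod{\mathcal I}.
\]
Thus, on a fixed interval about $s=0$, the function $s\mapsto\Phi_\eps(s\,\id)$ has the form $c+c'e^s$ with $c,c'\in\R^d$. The same holds for its uniform limit $\Phi(s\,\id)=p(e^sy)$. In other words, $\sigma\mapsto p(\sigma y)$ is affine near $\sigma=1$. As $y$ was arbitrary, this function is locally affine on $(0,1]$, and hence affine. Since $p$ is continuous and $p(0)=0$, we conclude that
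\[
p(\sigma y)=\sigma p(y)\qquad(\|y\|<\delta,\ 0<\sigma\le1).
\]

\emph{Step 3: conclusion.} Let $x=p(y)$ with $\|y\|<\delta$; these points fill a neighborhood of $0$. By Step 2 and \eqref{pconj}, $\phi(t,\sigma x)=\sigma\phi(t,x)$ for small $t$. The integral equation gives
\[
g(x)=\Gamma(\alpha+1)\lim_{t\to0}t^{-\alpha}\big(\phi(t,x)-x\big).
\]
So $g(\sigma x)=\sigma g(x)$, and therefore $f(\sigma x)=\sigma f(x)$. It follows that $\|f(x)\|\le\ell_f(\sigma\|x\|)\|x\|$. Letting $\sigma\to0$ gives $f(x)=0$.
\end{proof}

\begin{remark}[On the linearization theorem announced in \cite{LiMa}]\label{discussion}
The counterexample in \cite{CDSTinstab} is a linear equation. It invalidates the flow on which the argument of \cite{LiMa} is built, but it does not decide whether a conjugacy can be obtained in another way. Theorem~\ref{thmRigid} with $B=A$ shows that a conjugacy by a single homeomorphism cannot exist at a hyperbolic equilibrium unless the system is locally linear. Time-dependent homeomorphisms do not restore the statement in full either. The large zeros of $E_\alpha$ lie in $\Lambda_\alpha^s$, so Theorem~\ref{thmNec}(ii) applies to some asymptotically stable planar systems. Theorem~\ref{thmHG} shows that, once dependence on time is allowed, the finitely many singular times are the only obstruction at a hyperbolic equilibrium.
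\end{remark}

\end{document}
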